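\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sk}{\mathbf{k}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\lc}{\mathrm{lc}}

\title[Varieties on the Severi line]{Varieties on the Severi line in arbitrary dimension and characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

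\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety of general type and of dimension $n\ge 2$ over an algebraically closed field, whose Albanese morphism $a$ is generically finite onto its image. Write $h^0_a(K_X)$ for the generic value of $h^0(K_X+a^*\alpha)$, $\alpha\in\Pic^0(\Alb_X)$. We prove that
$$\vol(K_X)=2\,n!\,h^0_a(K_X)$$
if and only if $a$ exhibits the canonical model of $X$ as a flat double cover of $\Alb_X$. More generally, we classify the equality cases of both Clifford--Severi inequalities for divisors on normal varieties, with no assumption on separability or on resolution of singularities. Over $\mathbb{C}$ this answers a question of Barja, Pardini and Stoppino.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a normal projective variety of dimension $n\ge 2$ over an algebraically closed field, and let $a:X\to A$ be a morphism to an Abelian variety which is generically finite onto its image. Following Barja \cite{Ba}, the \emph{continuous rank} of a divisor $L$ is
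$$h^0_a(L):=\min\{\,h^0(X,L+a^*\alpha)\mid \alpha\in\Pic^0(A)\,\}.$$
Suppose for the moment that $X$ is smooth and $a$ is its Albanese morphism. In characteristic zero $h^0_a(K_X)=\chi(\omega_X)$ by generic vanishing \cite{GL}. For a surface in any characteristic $h^0_a(K_X)\ge\chi(\sO_X)$, because $h^2(K_X+a^*\alpha)=0$ for general $\alpha$.

The Severi inequality is due to Pardini \cite{Pa} for complex surfaces, and to Barja \cite{Ba} and Zhang \cite{Zh} in higher dimension. In positive characteristic it follows from the work of Yuan and Zhang \cite{YZ14,YZ18}, in the following form.

\begin{thm}[Severi inequality]
If $X$ is smooth and of maximal Albanese dimension, then $\vol(K_X)\ge 2\,n!\,h^0_a(K_X)$.
\end{thm}

\begin{defn}
Such a variety is on the Severi line if $\vol(K_X)=2\,n!\,h^0_a(K_X)>0$.
\end{defn}

The varieties attaining equality have been studied in dimension two and in characteristic zero.

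\begin{thm}[Barja--Pardini--Stoppino, Lu--Zuo, Gu--Sun--Zhou]\label{thm:known}
\
\begin{enumerate}
\item A minimal surface of general type and maximal Albanese dimension has $K^2=4\chi$ exactly when its canonical model is a flat double cover of an Abelian surface (\cite{BPS16,LZ} over $\mathbb{C}$, and \cite{GSZ} in all characteristics).
\item The Albanese morphism of a complex variety on the Severi line is surjective of degree $2$ (\cite{BPSeq}).
\end{enumerate}
\end{thm}

The second statement does not decide which double covers occur. This is the content of the following question.

\begin{qst}[{\cite[Question 1.4]{BPSeq}}]\label{qst}
Let $L$ attain equality in one of the two Clifford--Severi inequalities (stated in Theorem~\ref{thm:general} below). Is $L$ the sum of the pull back of an ample divisor on $A$ and an \emph{effective} $a$-exceptional divisor?
\end{qst}

Our main result describes the Severi line completely, in every dimension and characteristic.

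\begin{thm}[Corollary~\ref{cor:main}]\label{thm:main}
Let $X$ be a smooth projective variety of general type and maximal Albanese dimension, of dimension $n\ge2$, over any algebraically closed field. Then $X$ is on the Severi line if and only if its Albanese morphism factors as
$$X\longrightarrow X_{\mathrm{can}}\longrightarrow \Alb_X,$$
where $X_{\mathrm{can}}$ is the canonical model of $X$ and the second map is a flat double cover.
\end{thm}

The existence of the canonical model is part of the conclusion. In characteristic $2$ the double cover may be inseparable. The theorem is the case $L=K_X$ of a statement on arbitrary divisors, which also answers Question~\ref{qst}. Call $a$ \emph{strongly generating} if, whenever it factors through a finite morphism $B\to A$ with $B$ an Abelian variety, this morphism is an isomorphism. The Albanese morphism has this property, and over $\mathbb{C}$ the notion agrees with that of \cite{BPSeq}.

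\begin{thm}\label{thm:general}
Let $X$ be normal of dimension $n\ge 2$, let $a:X\to A$ be strongly generating and generically finite onto its image, and let $L$ be a $\mathbb{Q}$-Cartier Weil divisor with $h^0_a(L)>0$. Consider the condition
$$L\sim a^*N+E,\quad\text{with $N$ ample and $E$ effective and $a$-exceptional.}\leqno(\bigstar)$$
\begin{enumerate}
\item We have $\vol(L)\ge n!\,h^0_a(L)$. Equality holds if and only if $a$ is birational onto $A$ and $(\bigstar)$ holds.
\item Assume $L\cdot(a^*H)^{n-1}\le K_X\cdot (a^*H)^{n-1}$ for one ample $H$ on $A$. Then $\vol(L)\ge 2\,n!\,h^0_a(L)$. Equality holds if and only if $a$ is surjective of degree $2$ and $(\bigstar)$ holds.
\end{enumerate}
\end{thm}

We use Pardini's covering trick. From Barja, Pardini and Stoppino \cite{BPSlin,BPSeq} we take the eventual map, and the observation that equality passes from $L$ to $L-xH$. The rest of their argument relies on resolution of singularities, Bertini's theorem, Castelnuovo's bound and Kawamata's characterization of Abelian varieties, and these cannot be used here. For instance, if $a$ is inseparable, the curves cut out on $X$ by ample divisors of $A$ can all be non-reduced. The proof in \cite{GSZ} rests on slopes of fibred surfaces and on canonical resolution, which are particular to dimension two.

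Our approach is to work with the generic fibre $C$ of a projection $X\dashrightarrow\PP^{n-1}$. It is a regular curve over a possibly imperfect field, and its function field is $\sk(X)$. In {\bf Section~\ref{sec:curves}} we show, by Kneser's theorem for field extensions, that a linear series on such a curve which nearly attains Clifford's bound comes from a subfield of index $2$. In {\bf Section~\ref{sec:severi}} we break $H^0(X,L)$ into linear series on $C$ and prove the inequalities. In {\bf Section~\ref{sec:eventual}} we compare Frobenius powers and ordinary powers of an ideal sheaf on an Abelian variety. This gives $(\bigstar)$, also in characteristic zero. The proofs are completed in {\bf Section~\ref{sec:double}}, and {\bf Section~\ref{sec:examples}} contains examples in characteristic $2$.

Two limits of these results should be stated. They concern $h^0_a(K_X)$, and apply to $\chi(\omega_X)$ only when $\chi(\omega_X)\le h^0_a(K_X)$, as for surfaces or under generic vanishing. Also, we do not determine the optimal constants for varieties which are not double covers. For that problem over $\mathbb{C}$ see \cite{BPSlin,DL}.

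{\bf Conventions:}
\begin{enumerate}
\item $\sk$ is algebraically closed of characteristic $p\ge 0$, and varieties are integral and projective over $\sk$;
\item $X$ is normal of dimension $n\ge 2$, $a:X\to A$ is generically finite onto its image, $g=\dim A$, and $L$ is a $\mathbb{Q}$-Cartier Weil divisor on $X$;
\item a line bundle on $A$ and its pull back are often denoted by the same letter;
\item $a$ is \emph{generating} if $a^*$ is injective on the torsion points of $\Pic^0(A)$ of order not divisible by $p$. Strongly generating maps are generating, since such a torsion point in the kernel lifts $a$ to an \'etale cover of $A$.
\end{enumerate}

\section{Preliminaries}\label{sec:pre}
\subsection{Continuous rank and volume}
For a coherent sheaf $\sF$ on $A$ put $h^0_{\mathrm{gen}}(\sF):=\min_\alpha h^0(\sF\otimes\alpha)$, so that $h^0_a(L)=h^0_{\mathrm{gen}}(a_*\sO_X(L))$. We need the following standard fact for inseparable isogenies as well.

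\begin{lem}\label{lem:isogeny}
For any isogeny $\mu:A'\to A$ we have $h^0_{\mathrm{gen}}(\mu^*\sF)=\deg\mu\cdot h^0_{\mathrm{gen}}(\sF)$.
\end{lem}
\begin{proof}
Let $\mathcal{P}$ be the Poincar\'e bundle and let $\Gamma\subset\hat A$ be the scheme-theoretic kernel of the dual isogeny. Then $\mu_*\mu^*\alpha$ is the push forward to $A$ of $\mathcal{P}|_{A\times(\alpha+\Gamma)}$ (see \cite{Mu}). Over a dense open subset of $\hat A$, the direct image of $\mathrm{pr}_1^*\sF\otimes\mathcal{P}$ is locally free of rank $h^0_{\mathrm{gen}}(\sF)$ and commutes with base change. For general $\alpha$ this open set contains $\alpha+\Gamma$, a scheme of length $\deg\mu$. Hence $h^0(\mu^*\sF\otimes\mu^*\alpha)=\deg\mu\cdot h^0_{\mathrm{gen}}(\sF)$, and $\mu^*\alpha$ is general in $\Pic^0(A')$.
\end{proof}

The volume of $\mathbb{Q}$-Cartier divisors is a continuous function of the numerical class, and is multiplied by the degree under finite pull back. We also use the following result.

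\begin{thm}[{\cite[Theorem B]{FKL}}]\label{thm:FKL}
Let $D$ be a nef and big Cartier divisor and $E$ an effective Weil divisor on a normal $n$-dimensional variety. Then $\vol(D+E)=\vol(D)$ if and only if $D^{n-1}\cdot E=0$.
\end{thm}

\subsection{Kneser's theorem}
For subspaces $U,V$ of a field, $UV$ denotes the span of the products.

\begin{thm}[Bachoc--Serra--Z\'emor \cite{BSZ}]\label{thm:kneser}
Let $F/\K$ be any field extension, and let $U,V\subset F$ be non-zero finite dimensional $\K$-subspaces. Then $T:=\{x\in F\mid xUV\subset UV\}$ is a field of finite degree over $\K$, and
$$\dim_\K UV\ge\dim_\K U+\dim_\K V-\dim_\K T.$$
\end{thm}

\subsection{Foliations and Abelian varieties}
Suppose $p>0$ and $Y$ is normal. A $1$-foliation is a saturated subsheaf $\sT\subset T_Y$ closed under brackets and $p$-th powers. These correspond to the finite morphisms $\rho:Y\to Y/\sT$ of height at most one onto normal varieties, and we have (\cite{Ek})
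\begin{equation}\label{eq:ekedahl}
K_Y\sim\rho^*K_{Y/\sT}+(p-1)c_1(\sT).
\end{equation}
The next proposition is a version for normal varieties of a theorem of Hacon, Patakfalvi and Zhang \cite{HPZ}, under a numerical hypothesis.

\begin{prop}\label{prop:abelian}
Let $f:Y\to A$ be finite, with $Y$ normal of dimension $n$, and let $H$ be ample on $A$. Then $K_Y\cdot H^{n-1}\ge0$, and equality implies that $Y$ is an Abelian variety.
\end{prop}
\begin{proof}
Put $Y_0:=f(Y)$. First assume that $Y$ is the normalisation of $Y_0$. Choose invariant $1$-forms $\omega_1,\dots,\omega_n$ whose wedge product is non-zero on $Y$. It defines an effective canonical divisor, which proves the inequality. In case of equality this divisor is zero, so the $\omega_i$ are a basis of $\Omega_Y$ on the smooth locus. The coefficients of any invariant form in this basis are regular there, hence constant. So the tangent space of $Y_0$ at a general point is a fixed subspace $\mathfrak{h}\subset\mathrm{Lie}(A)$.

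We claim that the stabiliser scheme $S$ of $Y_0$ has dimension at least $n$. If $p=0$ this holds since $\mathfrak{h}\subset\mathrm{Lie}(S)$. If $p>0$, then $\mathfrak{h}$ is the $p$-Lie algebra of the invariant vector fields preserving the ideal of $Y_0$. It defines a subgroup $G\subset S$ of height one and order $p^n$. The subvariety $Y_0/G\subset A/G$ has function field $\sk(Y)^p$, so its normalisation is the Frobenius twist $Y^{(p)}$, whose canonical divisor is again trivial. Repeating the argument, we find in $S$ subgroups of height at most $e$ and order $p^{ne}$ for all $e$. The $e$-th Frobenius kernel of $S$ has order $O(p^{e\dim S})$, and the claim follows. Thus $Y_0$ is a translate of an Abelian subvariety.

Next assume that $Y\to Y_0$ is separable. The inequality follows from the first case and the ramification formula. In case of equality, $Y_0$ is Abelian and $Y\to Y_0$ is \'etale in codimension one. So $Y$ is Abelian, by purity and the Serre--Lang theorem.

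In general we use induction on $\deg(Y/Y_0)$. If $Y\to Y_0$ is inseparable, then $\sT:=\ker(T_Y\to f^*T_A)$ is a non-zero $1$-foliation, and $f$ factors through $\rho:Y\to Y':=Y/\sT$. As $T_Y/\sT$ embeds in a trivial bundle, $c_1(\sT)\sim D-K_Y$ with $D$ effective. By \eqref{eq:ekedahl},
$$pK_Y\sim\rho^*K_{Y'}+(p-1)D.$$
The inequality follows by induction, and in case of equality $Y'$ is Abelian. In that case $Y'\to Y^{(p)}$ is the quotient by a $1$-foliation in the trivial bundle $T_{Y'}$, which has degree zero by \eqref{eq:ekedahl}. Its Pl\"ucker coordinates are sections of a line bundle of degree zero, so the foliation is translation invariant. Hence $Y^{(p)}$ is a quotient of $Y'$ by a subgroup scheme, and $Y$ is Abelian.
\end{proof}

Applying this to the Stein factorisation of $a$, we see that $K_X\cdot H^{n-1}\ge0$.

\section{Linear series on curves over imperfect fields}\label{sec:curves}
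Let $C$ be a regular integral projective curve over an arbitrary field $\K$. Dimensions and degrees are taken over $\K$. Fix $t\in\K(C)$ transcendental over $\K$, with polar divisor $H$, and put
$$d:=[\K(C):\K(t)]=\deg H,\qquad\kappa:=\deg\omega_C.$$
For a non-zero finite dimensional subspace $W\subset\K(C)$, let $D_W$ be the smallest divisor with $W\subset H^0(D_W)$, and put $e(W):=\deg D_W\ge0$.

\begin{lem}[Clifford]\label{lem:clifford}
If $\deg D\ge0$, then $h^0(D)\le\max\{\frac12\deg D,\ \deg D-\frac12\kappa\}+d$.
\end{lem}
\begin{proof}
The algebraic closure of $\K$ in $\K(C)$ is $H^0(\sO_C)$, and its degree $c$ is at most $d$. By Riemann--Roch, $h^0(D)-h^0(K_C-D)=\deg D-\kappa/2$. So we may assume that both terms on the left are positive. Theorem~\ref{thm:kneser} then gives $h^0(D)+h^0(K_C-D)\le h^0(K_C)+c=\kappa/2+2c$, and we add the two relations.
\end{proof}

The following proposition takes the place of Castelnuovo's bound. Kneser's theorem over $\K(t)$ is used for a related purpose in \cite{CZ}.

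\begin{prop}\label{prop:index2}
Fix $\eta>0$. Consider a sequence of data $(\K,C,t,W)$ as above, and of numbers $0<\kappa'\le\kappa$, such that
$$d=o(\kappa'),\qquad\eta\kappa'\le e(W)\le(1-\eta)\kappa',\qquad\dim W\ge\tfrac12e(W)-o(\kappa').$$
Then, far enough in the sequence, the ratios of non-zero elements of $W$ lie in a subfield of index $2$ of $\K(C)$.
\end{prop}
\begin{proof}
For a divisor $D$, let $r(D)$ be the dimension over $\K(t)$ of the $\K(t)$-span of $H^0(D)$, and put $\gamma(D):=\deg D-2h^0(D)$. The push forward of $\sO_C(D)$ by $t$ splits on $\PP^1$, and $r(D)$ is the number of summands of non-negative degree. Therefore
$$h^0(D)-h^0(D-H)=r(D),\qquad h^0(D+jH)\ge h^0(D)+j\,r(D)\quad(j\ge 0).$$
Take $j=\lfloor\eta\kappa'/2d\rfloor$. Lemma~\ref{lem:clifford} for $D+jH$ gives
\begin{equation}\label{eq:rank}
r(D)\le\frac d2+\frac{\gamma(D)+2d}{2j}\qquad\text{if }\ 0\le\deg D\le\Big(1-\frac\eta2\Big)\kappa'.
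\end{equation}
Let $M:=D_W$ and $e:=e(W)$. Since $\gamma(M)\le o(\kappa')$, we get $r(M)\le(\frac12+o(1))d$.

Put $s:=\lfloor\eta\kappa'/100d\rfloor$, $i:=\lfloor e/d\rfloor-s\ge0$ and $M_0:=M-iH$. Then $sd\le\deg M_0<(s+1)d$, and
$$h^0(M_0)\ge h^0(M)-i\,r(M)\ge\tfrac12sd-o(\kappa').$$
On the other hand $h^0(M_0-(s+1)H)=0$, so $h^0(M_0)\le(s+1)r(M_0)$. Hence
$$r(M)\ge r(M_0)\ge(\tfrac12-o(1))d.$$
As $h^0(M_0)>0$, we have $\gamma(M+M_0)\le\gamma(M)+\deg M_0\le\eta\kappa'/100+o(\kappa')$. So \eqref{eq:rank} gives $r(M+M_0)\le(0.51+o(1))d$.

Let $U$ and $U_0$ be the $\K(t)$-spans of $H^0(M)$ and $H^0(M_0)$, and let $T$ be the stabiliser of $UU_0$. By Theorem~\ref{thm:kneser} over $\K(t)$,
$$(0.49-o(1))d\le[T:\K(t)]\le\dim_{\K(t)}UU_0\le(0.51+o(1))d.$$
Since $[T:\K(t)]$ divides $d$, the field $T$ has index $2$, and $UU_0$ is one dimensional over $T$. Thus the ratios of elements of $U\supset W$ lie in $T$.
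\end{proof}

\section{Clifford--Severi inequalities on normal varieties}\label{sec:severi}
In this section $a$ is generating, and $H$ is a symmetric very ample line bundle on $A$. Every ample class has a multiple which is numerically equivalent to such an $H$.

\subsection{Leading coefficients along the generic curve}\label{subsec:slice}
The construction below is of Okounkov type (cf.\ \cite{LM}), but the flag stops at a curve.

Choose general sections $x_0,\dots,x_n$ of $H$ on $A$. Put $t_i:=x_i/x_0$, and identify $H$ with the divisor of $x_0$. The common zeros of $x_0,\dots,x_{n-1}$ on $X$ form a finite set of smooth points. Let $\sigma:\widetilde X\to X$ be the normalised graph of $(x_0:\dots:x_{n-1})$, and let $C$ be the generic fibre of $\widetilde X\to\PP^{n-1}$. It is a regular curve over $\K:=\sk(t_1,\dots,t_{n-1})$ with function field $\sk(X)$. We apply Section~\ref{sec:curves} to $C$ and $t=t_n$.

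Any divisor $D$ on $X$ can be moved off the base points, so $\deg\sigma^*D|_C=D\cdot H^{n-1}$. Since the base points are smooth, $K_{\widetilde X}-\sigma^*K_X$ is effective. Therefore
\begin{equation}\label{eq:genus}
d=H^n,\qquad\kappa\ge K_X\cdot H^{n-1}.
\end{equation}

Let $X^\circ\subset\widetilde X$ be the preimage of the affine space $\mathbb{A}^{n-1}$ with coordinates $t_i$. Extend scalars to $\sk(z):=\sk(z_1,\dots,z_{n-1})$, and let $Z_i\subset X^\circ\otimes\sk(z)$ be defined by $t_1=z_1,\dots,t_i=z_i$. Each $Z_i$ is a localisation of $X^\circ\times\mathbb{A}^{n-1-i}$, hence normal and integral. Moreover $Z_{n-1}=C$, where $\sk(z)$ is identified with $\K$.

This flag and the parameters $t_i-z_i$ define a lexicographic valuation $v=(v_1,\dots,v_{n-1})$ of $\sk(X)(z)$, and a multiplicative leading coefficient $\lc(s)\in\sk(X)$. For $0\ne s\in\sk(X)$ we have $v(s)=0$ and $\lc(s)=s$. Define the $\K$-subspaces
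$$W_u:=\{\lc(s)\mid s\in H^0(X,L)\otimes\sk(z),\ v(s)=u\}\cup\{0\}\ \subset\ \sk(X).$$
At each point of $C$ the $t_i-z_i$ are part of a regular system of parameters, and $\sigma^*L$ has a local equation in $\sk(X)$. So $W_u\neq0$ only for $u\in\mathbb{N}^{n-1}$, and $W_u\subset H^0(C,\sigma^*L|_C)$. In particular
\begin{equation}\label{eq:degree}
e(W_u)\le L\cdot H^{n-1}.
\end{equation}
In the sums below, $u$ runs over the indices with $W_u\ne0$.

\begin{prop}\label{prop:slice}
Put $L^+:=L+(n+1)H$. For every integer $j\ge0$,
\begin{align}
h^0(L)-h^0(L-jH)&=\sum_{u_1<j}\dim W_u,\label{eq:sum1}\\
\vol(L^+)-\vol(L^+-jH)&\ge n!\sum_{u_1<j}\big(e(W_u)+2d\big).\label{eq:sum2}
\end{align}
\end{prop}
\begin{proof}
The divisor $x_1=z_1x_0$ on $X\otimes\sk(z)$ is prime, because $x_0=x_1=0$ has codimension two, and $v_1$ is the order along it. So for any divisor $D$ on $X$,
\begin{equation}\label{eq:divide}
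\{s\in H^0(D)\otimes\sk(z)\mid v_1(s)\ge j\}=(t_1-z_1)^jH^0(D-jH)\otimes\sk(z).
\end{equation}
This gives \eqref{eq:sum1}.

Put $W'_u:=W_u\cdot\langle1,t_n,t_n^2\rangle$ and $D_u:=D_{W'_u}$, so that $\deg D_u=e(W_u)+2d$. As $W_u'$ generates $\sO_C(D_u)$, the section ring of $D_u$ is finite over $\mathrm{Sym}\,W'_u$. Hence, for $m_0$ large, $H^0(m_0D_u)\cdot(W'_u)^m=H^0((m_0+m)D_u)$ for all $m\ge0$. We can therefore fix an effective Cartier divisor $G$ on $X$ such that
$$\dim_\K H^0(X,G)\cdot(W'_u)^m\ge m\big(e(W_u)+2d\big)\qquad\text{for all $u$ and $m\ge 1$}.$$
Consider the products
$$s_0\,s_1\cdots s_m\cdot t_n^{\,b}\cdot\prod_{i=1}^{n-1}(t_i-z_i)^{w_i}\ \in\ H^0(mL^++G)\otimes\sk(z),$$
where $s_0\in H^0(G)$, the sections $s_1,\dots,s_m\in H^0(L)\otimes\sk(z)$ have value $u$, $0\le b\le2m$, and $0\le w_i<m$. They have value $mu+w$, and their leading coefficients span $H^0(G)\cdot(W'_u)^m$. Different pairs $(u,w)$ give different values, and $mu_1+w_1<mj$ if $u_1<j$. By \eqref{eq:divide},
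$$h^0(mL^++G)-h^0(m(L^+-jH)+G)\ge m^n\sum_{u_1<j}\big(e(W_u)+2d\big).$$
Divide by $m^n/n!$ and let $m\to\infty$.
\end{proof}

\subsection{The covering trick}
For a positive integer $\ell$ not divisible by $p$, form the base change of $a$ by the multiplication $\mu_\ell$:
$$\xymatrix{X_\ell\ar[r]^{\nu_\ell}\ar[d]_{a_\ell}&X\ar[d]^{a}\\ A\ar[r]^{\mu_\ell}&A}$$
Since $a$ is generating, $X_\ell$ is connected and $a_\ell$ is generating. Put $H_\ell:=a_\ell^*H$. Then $\nu_\ell^*H\sim\ell^2H_\ell$, so
\begin{equation}\label{eq:scale}
H_\ell^n=\ell^{2g-2n}H^n,\qquad\nu_\ell^*D\cdot H_\ell^{n-1}=\ell^{2g-2n+2}\,D\cdot H^{n-1}.
\end{equation}
Call a rational number $x\ge0$ \emph{admissible} if its denominator is not divisible by $p$. For such $x$, and for $\ell$ with $x\ell^2\in\mathbb{Z}$, put
$$L_{x,\ell}:=\nu_\ell^*L-x\ell^2H_\ell,\qquad\phi(x):=\ell^{-2g}h^0_{a_\ell}(L_{x,\ell}).$$
By Lemma~\ref{lem:isogeny}, $\phi(x)$ does not depend on $\ell$. This is the continuous rank function of \cite{BPSlin}. Note that $\vol(L_{x,\ell})=\ell^{2g}\vol(L-xH)$.

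\begin{thm}\label{thm:CS}
Put $\theta:=\frac12$ if $L\cdot H^{n-1}\le K_X\cdot H^{n-1}$, and $\theta:=\dfrac{K_X\cdot H^{n-1}}{2L\cdot H^{n-1}}$ otherwise. For every admissible $x$,
$$n!\big(\phi(0)-\phi(x)\big)\le(1-\theta)\big(\vol(L)-\vol(L-xH)\big).$$
In particular $n!\,h^0_a(L)\le(1-\theta)\vol(L)$.
\end{thm}
\begin{proof}
Apply Subsection~\ref{subsec:slice} to $X_\ell$ and to $\nu_\ell^*L+\alpha$, with $\alpha$ general and $j=x\ell^2$. We have $0\le\theta\le\frac12$. So Lemma~\ref{lem:clifford}, with \eqref{eq:genus}, \eqref{eq:degree} and \eqref{eq:scale}, gives
$$\dim W_u\le(1-\theta)\big(e(W_u)+2d\big).$$
By Proposition~\ref{prop:slice}, with $\epsilon=(n+1)/\ell^2$,
$$n!\big(\phi(0)-\phi(x)\big)\le(1-\theta)\big(\vol(L+\epsilon H)-\vol(L+\epsilon H-xH)\big).$$
Let $\ell\to\infty$. For the last assertion, take $x$ with $(L-xH)\cdot H^{n-1}<0$.
\end{proof}

\section{The eventual degree}\label{sec:eventual}
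\subsection{Ideal sheaves on Abelian varieties}
The curves of Section~\ref{sec:severi} do not meet subsets of codimension two, so they cannot detect base loci of that size. These are handled by the next theorem. It is a global analogue of the strict inequality $e(I)<n!\,e_{HK}(I)$ between the Hilbert--Samuel and Hilbert--Kunz multiplicities, due to Hanes \cite{Ha}.

\begin{thm}\label{thm:ideal}
Let $B$ be an Abelian variety of dimension $n$, $N$ a line bundle on $B$, and $\fb\subsetneq\sO_B$ an ideal sheaf whose zero locus has codimension at least $2$. Assume that $\fb\otimes N$ is a quotient of a finite direct sum of line bundles in $\Pic^0(B)$, and that $h:=h^0_{\mathrm{gen}}(\fb\otimes N)>0$. Let $\sigma:B'\to B$ be the normalised blow-up of $\fb$, write $\fb\sO_{B'}=\sO(-Z)$, and put $P:=\sigma^*N-Z$. Then
$$P^n>n!\,h.$$
\end{thm}
\begin{proof}
The divisor $P$ is nef, since $\sO(P)$ is a quotient of a sum of numerically trivial bundles.

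If $p=0$, spread all the data out over a finitely generated $\mathbb{Z}$-algebra and reduce at a general closed point. The hypotheses and the number $P^n$ are preserved. The number $h$ does not decrease, by semicontinuity on the dual Abelian scheme. So we may assume $p>0$. Let $q$ be a large power of $p$.

\emph{Step 1: Frobenius powers.} The sheaf $\fb^{[q]}\otimes N^q$ is the pull back of the Frobenius twist of $\fb\otimes N$ by an isogeny of degree $q^n$. By Lemma~\ref{lem:isogeny}, the space
$$\Lambda:=H^0(B,\fb^{[q]}\otimes N^q)\subset H^0(B',qP)$$
has dimension at least $q^nh$. In particular $P$ is big, and so $N$ is ample. We shall produce a positive multiple of $q^n$ further sections.

\emph{Step 2: a component $E$ of $Z$ with $P^{n-1}\cdot E>0$.} If there is none, then $P^n=P^{n-1}\cdot N$, and the Khovanskii--Teissier inequality gives $P^n\ge N^n$. But
$$N^n-P^n=\sum_{i=0}^{n-1}Z\cdot N^i\cdot P^{n-1-i}.$$
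Every term is non-negative. As $N$ is ample and $P$ is $\sigma$-ample, the term in which $i$ is the dimension of the image of a component of $Z$ is positive. This is a contradiction, so $E$ exists.

\emph{Step 3: monomial sections along $E$.} By \cite{CMM}, the augmented base locus of $P$ is its null locus, so it does not contain $E$. Hence $rP\sim G+D$ for some $r>0$, with $G$ very ample and $D$ effective, not containing $E$. Let $\sO_E$ be the local ring of $B'$ at the generic point of $E$. Replacing $r$ by a multiple, we find $s_0,\dots,s_n\in H^0(G)$ such that
\begin{itemize}
\item $s_0$ does not vanish on $E$;
\item $t:=s_n/s_0$ is a uniformiser of $\sO_E$;
\item the $y_i:=s_i/s_0$, $1\le i<n$, form a separating transcendence basis of $\sk(E)$.
\end{itemize}
Fix a divisor $G'$ such that $iP+G'$ is base point free for $0\le i<r$. Put
$$\delta:=\frac1{2nr},\qquad\epsilon:=\frac{\delta^{n-1}}2,\qquad T:=\lfloor\epsilon q\rfloor.$$
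Write $q=rj+i$ with $0\le i<r$. Let $\tau\in H^0(qP+G')$ be the product of $s_0^j$, the equation of $jD$, and a section of $iP+G'$ not vanishing on $E$. For $0\le b<T$ and $0\le w_1,\dots,w_{n-1}<\delta q$, the monomial $t^by^w$ has degree at most $j$. So the $\tau t^by^w$ are sections of $qP+G'$. They span a space $\Xi$ of dimension at least $T(\delta q)^{n-1}$.

\emph{Step 4: $\Xi$ is almost transverse to $\Lambda$.} Let $z\in B$ be the image of the generic point of $E$. Its codimension $c$ is at least $2$. Trivialise $N$ near $z$, and choose $f\in\fb_z$ generating $\fb\sO_E$. Choose $s'\in H^0(G')$ not vanishing on $E$, and trivialise $qP+G'$ along $E$ by $f^qs'$. Since $T\le q$, the ring $R:=\sO_E/(t^T)$ is a vector space over $\sO_E^q/(t^q)=\sk(E)^q$.

The monomials $y^w$ with $0\le w_i<q$ are a basis of $\sk(E)$ over $\sk(E)^q$, and $\tau$ is a unit. Therefore
\begin{equation}\label{eq:inject}
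\Xi\otimes_\sk\sk(E)^q\longrightarrow R\quad\text{is injective.}
\end{equation}
On the other hand, an element of $s'\Lambda$ has the form $\sum c_k(f_k/f)^q$, with $c_k\in\sO_{B,z}$ and $f_k\in\fb_z$. Its image in $R$ lies in the $\sk(E)^q$-span of the image of $\sO_{B,z}/\mathfrak{m}_z^T$. The latter ring has dimension
$$\binom{T+c-1}{c}q^{n-c}\le T^cq^{n-c}\le\epsilon^2q^n$$
over $\sk(z)^q$. So by \eqref{eq:inject}, $\dim_\sk(\Xi\cap s'\Lambda)\le\epsilon^2q^n$. It follows that
$$h^0(qP+G')\ge\dim(\Xi+s'\Lambda)\ge q^nh+T(\delta q)^{n-1}-\epsilon^2q^n.$$
Letting $q\to\infty$, we obtain $P^n/n!\ge h+\epsilon^2$.
\end{proof}

\subsection{The eventual map}
We give a definition of the eventual map of \cite{BPSlin} which makes sense in every characteristic. Assume $h^0_a(L)>0$. For a dense open $U\subset\Pic^0(A)$, let $\sG_U$ be the image of
$$\bigoplus_{\alpha\in U}H^0(X,L+\alpha)\otimes\alpha^{-1}\longrightarrow a_*\sO_X(L).$$
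It is coherent, so finitely many $\alpha$ generate it. Its stalk at the generic point of $a(X)$ is a $\sk(a(X))$-subspace of $\sk(X)$. Fix $U$ for which this subspace has the least dimension. Then it does not change when $U$ shrinks.

\begin{defn}
Let $F_L\subset\sk(X)$ be the field generated over $\sk(a(X))$ by the ratios of non-zero elements of this subspace. Let $Y_L$ be the normalisation of $a(X)$ in $F_L$. The morphism $\rho:X\to Y_L$ is the eventual map of $L$, and $m_L:=\deg\rho$ is the eventual degree.
\end{defn}

\begin{thm}\label{thm:eventual}
Let $a$ be generating and $h^0_a(L)>0$. Then $\vol(L)\ge m_L\,n!\,h^0_a(L)$. If equality holds, then $Y_L$ is an Abelian variety, and $L\sim\rho^*N+E$ with $N$ ample and $E$ effective and $\rho$-exceptional.
\end{thm}
\begin{proof}
Write $Y=Y_L$ and $h=h^0_a(L)$. Choose a non-zero element $s$ of the generic stalk of $\sG_U$, and let $\sJ\subset F_L$ be the fractional ideal on $Y$ generated by $s^{-1}\sG_U$. It is a quotient of a finite sum of line bundles from $\Pic^0(A)$, and
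$$s\sJ\sO_X\subset\sO_X(L),\qquad h^0(Y,\sJ\otimes\alpha)\ge h\quad(\alpha\in U).$$
Let $Y'$ be the normalised blow-up of $\sJ$, and write $\sJ\sO_{Y'}=\sO(P)$. Then $P$ is nef. On a normal birational model of $X$ dominating $Y'$, the pull back of $P$ has self-intersection $m_LP^n$, and the sections of its $k$-th multiple embed in $H^0(X,kL)$. The morphism $Y'\to A$ is generating, so Theorem~\ref{thm:CS} gives
$$\vol(L)\ge m_LP^n\ge m_L\,n!\,h.$$

Suppose equality holds. Then $\theta=0$ for $(Y',P)$, that is, $K_Y\cdot H^{n-1}=K_{Y'}\cdot H^{n-1}=0$. By Proposition~\ref{prop:abelian}, $Y$ is an Abelian variety. Write $\sJ=\fb\otimes N$, where $N$ is invertible and the ideal $\fb$ has no zeros in codimension one. As $Y\to A$ is finite, $\Pic^0(A)\to\Pic^0(Y)$ is surjective. So $h^0_{\mathrm{gen}}(\fb\otimes N)\ge h=P^n/n!$, and Theorem~\ref{thm:ideal} forces $\fb=\sO_Y$.

Thus $N=P$ is nef and big, hence ample, and $L\sim\rho^*N+E$ with $E$ effective. Since $\vol(L)=\vol(\rho^*N)$, Theorem~\ref{thm:FKL} shows that $E$ is exceptional.
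\end{proof}

\section{Double covers of Abelian varieties}\label{sec:double}
\subsection{Flatness}
\begin{lem}\label{lem:flat}
Let $\pi:\overline X\to B$ be a finite morphism of degree $2$ from a normal variety onto an Abelian variety. Then $\pi$ is flat, and there is a line bundle $M$ with
$$0\to\sO_B\to\pi_*\sO_{\overline X}\to M^{-1}\to0,\qquad\omega_{\overline X}\simeq\pi^*M.$$
\end{lem}
\begin{proof}
The sheaf $\pi_*\sO_{\overline X}$ is reflexive. At points of codimension at most two it is free, with $1$ as part of a basis, so $Q:=\pi_*\sO_{\overline X}/\sO_B$ is invertible there. At the other points $\sO_B$ has depth at least $3$ and $\pi_*\sO_{\overline X}$ has depth at least $2$, so $Q$ has depth at least $2$. Hence $Q$ is reflexive of rank one, that is, invertible. Put $M:=Q^{-1}$. Locally $\overline X$ is given by a monic quadratic equation, so the projection $\pi_*\sO_{\overline X}\to Q$ generates $\mathcal{H}om(\pi_*\sO_{\overline X},Q)=\pi_*(\omega_{\overline X}\otimes\pi^*Q)$ over $\pi_*\sO_{\overline X}$.
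\end{proof}

\subsection{The eventual degree on the Severi line}
In this subsection $a$ is generating, and we assume
\begin{equation}\label{eq:line}
L\cdot H^{n-1}\le K_X\cdot H^{n-1},\qquad\vol(L)=2\,n!\,h^0_a(L)>0.
\end{equation}
For admissible $x$, Theorem~\ref{thm:CS} for $L$ gives $\vol(L-xH)\le2\,n!\,\phi(x)$. The same theorem for $L_{x,\ell}$ gives the opposite inequality. So
\begin{equation}\label{eq:down}
\vol(L-xH)=2\,n!\,\phi(x)\qquad\text{for all admissible }x.
\end{equation}
Fix an admissible $x>0$ with $\vol(L-2xH)>0$, and $\ell_0$ with $x\ell_0^2\in\mathbb{Z}$. Put $X':=X_{\ell_0}$ and $L':=L_{2x,\ell_0}$. By \eqref{eq:down}, $L'$ has positive continuous rank.

\begin{prop}\label{prop:notbir}
We have $m_{L'}\ge2$.
\end{prop}
\begin{proof}
Suppose $m_{L'}=1$. Let $\ell\to\infty$ through multiples of $\ell_0$ not divisible by $p$, and put $j:=x\ell^2$. Apply Subsection~\ref{subsec:slice} to $X_\ell$ and to $L_{x,\ell}+\alpha$, with $\alpha$ general. Put
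$$\kappa':=K_{X_\ell}\cdot H_\ell^{n-1}=\ell^{2g-2n+2}K_X\cdot H^{n-1}.$$
This is positive since $L$ is big. By \eqref{eq:genus} and \eqref{eq:scale}, we have $\kappa'\le\kappa$ and $d=o(\kappa')$, and $jd/\kappa'$ is a positive constant. By Proposition~\ref{prop:slice}, summed over all $u$, and by \eqref{eq:down},
\begin{equation}\label{eq:defect}
\sum_u\Big(\tfrac12e(W_u)+d-\dim W_u\Big)=o(\ell^{2g}),
\end{equation}
where every term is non-negative by Lemma~\ref{lem:clifford}.

Let $V:=H^0(X_\ell,L_{2x,\ell}+H_\ell+\alpha)$. For every $\beta\in\Pic^0(A)$, this space contains the products of the pull backs of $H^0(X',L'+\beta)$ and of $H^0(A,H+\alpha-\mu_{\ell/\ell_0}^*\beta)$. The last line bundle is very ample. So the field generated by the ratios of $V$ contains $\sk(a_\ell(X_\ell))$ and $F_{L'}=\sk(X')$. It is therefore $\sk(X_\ell)$.

Multiplication by polynomials of degree at most $j-1$ in $t_1,\dots,t_n$ maps $V$ into $H^0(L_{x,\ell}+\alpha)$. Hence, for every $u\in\mathbb{N}^{n-1}$ with $\sum u_i\le j/2-1$,
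$$W_u\supset V\cdot\langle1,t_n,\dots,t_n^{\lfloor j/2\rfloor}\rangle.$$
For these $u$ the ratios of $W_u$ generate $\sk(X_\ell)$, and by \eqref{eq:degree},
$$\lfloor j/2\rfloor d\le e(W_u)\le\kappa'-jd.$$
The number of these $u$ is at least a positive constant times $\ell^{2n-2}$. So by \eqref{eq:defect}, one of them has $\dim W_u\ge\frac12e(W_u)-o(\kappa')$. This contradicts Proposition~\ref{prop:index2}.
\end{proof}

\begin{cor}\label{cor:degree2}
Under the assumption \eqref{eq:line}, we have $m_L=2$.
\end{cor}
\begin{proof}
By \eqref{eq:down} and Proposition~\ref{prop:notbir}, $m_{L'}=2$ and $L'$ attains equality in Theorem~\ref{thm:eventual}. So the eventual map of $L'$ is a morphism $\rho':X'\to B$ of degree $2$ onto an Abelian variety finite over $A$. Adding back the multiple of $H$, we get
$$\nu_{\ell_0}^*L\sim\rho'^*N+E,$$
with $E$ effective and exceptional.

Let $M$ be the line bundle of Lemma~\ref{lem:flat} for the Stein factorisation of $\rho'$. The inequality in \eqref{eq:line} says that $(N-M)\cdot H^{n-1}\le0$ on $B$. So for general $\alpha$ we have $H^0(B,N-M+\alpha)=0$, and hence
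$$H^0(X',\nu_{\ell_0}^*L+\alpha)=H^0(B,N+\alpha).$$
It follows that $F_L\subset\sk(B)$. The field $\sk(B)$ also contains $\sk(a_{\ell_0}(X'))$, which together with $\sk(X)$ generates $\sk(X')$. Therefore $F_L\ne\sk(X)$, that is, $m_L\ge2$. Theorem~\ref{thm:eventual} gives $m_L\le2$.
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem~\ref{thm:general}]
The inequalities are contained in Theorem~\ref{thm:CS}. Put $m=1$ in case (1) and $m=2$ in case (2), and suppose $\vol(L)=m\,n!\,h^0_a(L)$. Then $m_L=m$, by Theorem~\ref{thm:eventual} in case (1) and by Corollary~\ref{cor:degree2} in case (2). So equality holds in Theorem~\ref{thm:eventual}, and $Y_L$ is an Abelian variety. As $a$ is strongly generating, $Y_L=A$ and $\rho=a$. Hence $a$ is surjective of degree $m$, and $(\bigstar)$ holds.

Conversely, if $a$ is surjective of degree $m$ and $(\bigstar)$ holds, then $\vol(L)=mN^n$ and $h^0_a(L)\ge N^n/n!$. So the inequality is an equality.
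\end{proof}

\begin{cor}\label{cor:main}
Let $X$ be of general type with at worst canonical singularities, and let $a$ be strongly generating. Then $\vol(K_X)=2\,n!\,h^0_a(K_X)$ if and only if the Stein factorisation $\overline X$ of $a$ is a flat double cover of $A$ and is the canonical model of $X$.
\end{cor}
\begin{proof}
Write $a$ as $X\stackrel{\sigma}{\to}\overline X\stackrel{\pi}{\to}A$, and suppose equality holds. By Theorem~\ref{thm:general} and Lemma~\ref{lem:flat}, $\pi$ is a flat double cover and $K_X\sim a^*N+E$ as in $(\bigstar)$. Pushing forward, $K_{\overline X}\sim\pi^*N$ is ample, and $K_X=\sigma^*K_{\overline X}+E$. As $E$ is effective and exceptional, $\overline X$ has canonical singularities, and $\overline X=\mathrm{Proj}\bigoplus_kH^0(X,kK_X)$.

Conversely, suppose $\overline X$ is the canonical model and $\pi$ is a double cover. Then $K_{\overline X}\sim\pi^*M$ with $M$ ample, and $K_X-\sigma^*K_{\overline X}$ is effective and exceptional. So $(\bigstar)$ holds for $K_X$.
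\end{proof}

\begin{rmk}
A minimal surface of general type and maximal Albanese dimension satisfies $K_X^2\ge4h^0_a(K_X)\ge4\chi(\sO_X)$. So $K_X^2=4\chi(\sO_X)$ puts it on the Severi line, and Corollary~\ref{cor:main} recovers the classification in Theorem~\ref{thm:known}(1). The assumption $n\ge2$ cannot be dropped, as every curve of genus at least two has $\deg K=2h^0_a(K)$.
\end{rmk}

\section{Examples in characteristic $2$}\label{sec:examples}
Both kinds of double cover occur in every dimension. For $n=2$ compare \cite[\S~7]{GSZ}. Let $p=2$, let $A$ be any Abelian variety of dimension $n\ge2$, and let $M$ be a sufficiently ample line bundle. We take $\overline X$ in the total space of $M$, defined by
$$z^2+s_1z+s_2=0,\qquad s_1\in H^0(M),\quad s_2\in H^0(M^2).$$
Then $\omega_{\overline X}$ is the pull back of $M$, and $h^1(\sO_{\overline X})=n$ because $H^1(M^{-1})=0$.

\subsection{Separable Albanese morphism}
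Being singular at a given point of the $(n+1)$-dimensional total space imposes $n+2$ independent conditions on $(s_1,s_2)$. So for general $s_1,s_2$ the variety $X=\overline X$ is smooth, of general type, and separable over $A$. Since $\dim\Alb_X\le h^1(\sO_X)=n$, the map $\Alb_X\to A$ is an isogeny. It is an isomorphism, because $X\to A$ has degree $2$ and $X$ is not birational to an Abelian variety. By Corollary~\ref{cor:main}, $X$ is on the Severi line.

\subsection{Inseparable Albanese morphism}
Take $s_1=0$ and $s_2$ general. By \cite[\S~V.5]{Ko}, $\overline X$ has only isolated double points, and blowing them up gives a resolution $X\to\overline X$. The exceptional divisors are quadrics, of discrepancy $n-2\ge0$. So $\overline X$ is the canonical model of $X$. Every morphism from $X$ to an Abelian variety contracts these quadrics, and the argument above gives $\Alb_X=A$. Thus $X$ is on the Severi line, and its Albanese morphism is purely inseparable.

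\begin{thebibliography}{99}
\bibitem{BSZ} C. Bachoc, O. Serra, G. Z\'emor, \emph{Revisiting Kneser's theorem for field extensions}, Combinatorica 38 (2018); arXiv:1510.01354.
\bibitem{Ba} M. A. Barja, \emph{Generalized Clifford--Severi inequality and the volume of irregular varieties}, Duke Math. J. 164 (2015).
\bibitem{BPS16} M. A. Barja, R. Pardini, L. Stoppino, \emph{Surfaces on the Severi line}, J. Math. Pures Appl. 105 (2016).
\bibitem{BPSlin} M. A. Barja, R. Pardini, L. Stoppino, \emph{Linear systems on irregular varieties}, J. Inst. Math. Jussieu 19 (2020); arXiv:1606.03290.
\bibitem{BPSeq} M. A. Barja, R. Pardini, L. Stoppino, \emph{Higher dimensional Clifford--Severi equalities}, Commun. Contemp. Math. 22 (2020); arXiv:1806.03005.
\bibitem{CMM} P. Cascini, J. McKernan, M. Musta\c{t}\u{a}, \emph{The augmented base locus in positive characteristic}, Proc. Edinb. Math. Soc. 57 (2014).
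\bibitem{CZ} A. Couvreur, G. Z\'emor, \emph{Freiman's $3k-4$ theorem for function fields}, arXiv:2408.00183.
\bibitem{DL} J. Du, S. Ling, \emph{A Severi type inequality for surfaces with birational Albanese morphism}, arXiv:2612.21410.
\bibitem{Ek} T. Ekedahl, \emph{Foliations and inseparable morphisms}, Proc. Sympos. Pure Math. 46, Part 2 (1987).
\bibitem{FKL} M. Fulger, J. Koll\'ar, B. Lehmann, \emph{Volume and Hilbert function of $\mathbb{R}$-divisors}, Michigan Math. J. 65 (2016).
\bibitem{GL} M. Green, R. Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. 90 (1987).
\bibitem{GSZ} Y. Gu, X. Sun, M. Zhou, \emph{Surfaces on the Severi line in positive characteristics}, arXiv preprint (2019).
\bibitem{HPZ} C. D. Hacon, Zs. Patakfalvi, L. Zhang, \emph{Birational characterization of abelian varieties and ordinary abelian varieties in characteristic $p>0$}, Duke Math. J. 168 (2019).
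\bibitem{Ha} D. Hanes, \emph{Notes on the Hilbert--Kunz function}, J. Algebra 265 (2003).
\bibitem{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.
\bibitem{LM} R. Lazarsfeld, M. Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
\bibitem{LZ} X. Lu, K. Zuo, \emph{On Severi type inequalities for irregular surfaces}, Int. Math. Res. Not. (2019).
\bibitem{Mu} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981).
\bibitem{Pa} R. Pardini, \emph{The Severi inequality $K^2\ge4\chi$ for surfaces of maximal Albanese dimension}, Invent. Math. 159 (2005).
\bibitem{YZ14} X. Yuan, T. Zhang, \emph{Relative Noether inequality on fibered surfaces}, Adv. Math. 259 (2014).
\bibitem{YZ18} X. Yuan, T. Zhang, \emph{Effective bounds of linear series on algebraic varieties and arithmetic varieties}, J. Reine Angew. Math. 736 (2018).
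\bibitem{Zh} T. Zhang, \emph{Severi inequality for varieties of maximal Albanese dimension}, Math. Ann. 359 (2014).
\end{thebibliography}

\end{document}
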